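\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cone}{\mathcal{Z}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Mat}{\mathrm{M}_{m\times n}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\base}{\mathsf{B}}
\newcommand{\Can}{\mathsf{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Weighted singular matrices on fractals]{Sharp bounds for the packing dimension of weighted singular matrices on fractals}
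\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove explicit upper bounds for the packing dimension of weighted singular and $\omega$-singular matrices in any product of Ahlfors regular subsets of the line. Whenever the weights are unequal, they are strictly stronger than the bounds of Aggarwal and Ghosh. When one of the two weight vectors is uniform, we prove matching lower bounds for singular matrices on a class of missing-digit fractals. For example, for every non-uniform weight $a$, the $a$-singular vectors in $K^m$ have packing dimension $(m-\frac1{1+\max a_i})\dim K$ if $K$ omits one digit in a large base. The upper bounds come from a height function on the space of lattices whose contraction rate does not depend on the weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A matrix is singular if Dirichlet's theorem holds for it with an arbitrarily small constant. We study the weighted form of this property, and ask how large a part of a fractal can have it. Fix $m,n\in\N$, put $d=m+n$, and fix weights
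\[
a_1\ge\dots\ge a_m>0,\qquad b_1\ge\dots\ge b_n>0,\qquad \sum_i a_i=\sum_j b_j=1 .
\]

\begin{defn}
The set $\Sing(a,b)$ consists of those $\theta\in\Mat(\R)$ such that, for every $\e>0$ and all large $T$, the system
\[
|(p+\theta q)_i|\le(\e/T)^{a_i}\quad(1\le i\le m),\qquad |q_j|\le T^{b_j}\quad(1\le j\le n)
\]
has a solution $(p,q)\in\Z^m\times(\Z^n\setminus\{0\})$. For $\omega>0$, the set $\Sing(a,b,\omega)$ consists of those $\theta$ such that, for every $\omega'<\omega$ and all large $T$, the system has a solution with $\e=T^{-\omega'}$.
\end{defn}

For equal weights, the dimension of singular vectors was found by Cheung \cite{Ch} and by Cheung and Chevallier \cite{CC}. For matrices, the upper bound is due to Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}, and the lower bound to Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. For weighted vectors with $m\ge2$, the Hausdorff dimension of $\Sing(a,1)$ is $m-1/(1+a_1)$. This was proved in \cite{LSST} for $m=2$, and follows in general from the work of Kim and Park \cite{KP1} and of Yang and Zhu \cite{YZ}. Mirzadeh \cite{Mir} showed that the packing dimension is the same.

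Less is known on fractals. In response to a question of Bugeaud, Cheung and Chevallier \cite[Problem 6]{BCC}, Khalil \cite{Kh} bounded the dimension of unweighted singular vectors in self-similar sets. Aggarwal and Ghosh \cite{AG} treated weighted matrices in products of homogeneous self-similar subsets of $\R$. Their bound is explicit for vectors and for the full cube, but its codimension tends to zero with the smallest weight. Lower bounds were obtained by Schleischitz \cite{Sch} and, with weights, by Kim and Park \cite{KP2}. They do not meet the upper bounds.

In this paper we remove the loss caused by unequal weights, and we show that the resulting bound is attained. A compact set $K\subset\R$ is \emph{$s$-regular} if it supports a probability measure giving mass $\asymp r^s$ to $[x-r,x+r]$ for all $x\in K$ and $0<r\le1$. A \emph{regular product} is a set
\[
\K=\{\theta\in\Mat(\R):\theta_{ij}\in\K_{ij}\text{ for all }i,j\},
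\]
where $\K_{ij}$ is $s_{ij}$-regular and $s_{ij}>0$. By \cite{Hut}, all the fractals of \cite{AG} are regular products. We write
\[
s=\sum_{i,j}s_{ij}=\dim_P\K,\qquad \sigma=\min_{i,j}s_{ij}.
\]
For $A\in\R^m_{>0}$ and $0<p\le1$, put $|A|=\sum_iA_i$ and
\begin{equation}\label{eq:Delta}
\Delta(A,p)=\sup_{R>0}\frac1R\Big(p\sigma|A|-\sum_{i,j}s_{ij}(A_i+b_j-R)_+\Big)\ \ge\ \frac{p\sigma|A|}{\max_iA_i+b_1}.
\end{equation}

\begin{thm}\label{thm:upper}
The following hold for all weights $a,b$ and every regular product $\K$.
\begin{itemize}
\item We have
\begin{equation}\label{eq:main1}
\dim_P(\Sing(a,b)\cap\K)\le s-\Delta(a,1)\le s-\frac{\sigma}{a_1+b_1}.
\end{equation}
\item If $\omega>0$, $0<A_i\le(1+\omega)a_i$ for all $i$, and $|A|>1$, then
\begin{equation}\label{eq:main2}
\dim_P(\Sing(a,b,\omega)\cap\K)\le s-\Delta(A,1).
\end{equation}
In particular, this dimension is at most $s-\sigma(1+\omega)/((1+\omega)a_1+b_1)$.
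\end{itemize}
\end{thm}

A \emph{missing-digit set} in base $\base$ is the set of numbers in $[0,1]$ having an expansion whose digits lie in a given subset of $\{0,\dots,\base-1\}$ with at least two elements. We allow no digit to be omitted, so $[0,1]$ is a missing-digit set in every base. The middle-third Cantor set is denoted by $\Can$.

\begin{thm}\label{thm:lower}
There are $\alpha,\base_0>0$, depending only on $a$, $b$ and a positive lower bound for $\sigma$, with the following property. Let $\K$ be a regular product in which all the sets in some row $i_0$ equal a missing-digit set $K_0$ of dimension $s_0$. Assume one of the following.
\begin{enumerate}
\item[(i)] $i_0\ge2$, either $n\ge2$ or $a_1>a_m$, and all the sets in the first row equal a missing-digit set which omits at most $\base^\alpha$ digits in a base $\base\ge\base_0$.
\item[(ii)] $i_0\ge3$, $a_1=a_2$, and all the sets in the first two rows equal $\Can$.
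\end{enumerate}
Then
\[
\dim_P(\Sing(a,b)\cap\K)\ge s-\frac{s_0}{a_1+b_n}.
\]
\end{thm}

The two bounds coincide when $s_0=\sigma$ and $b$ is uniform. The latter is automatic for vectors. This gives exact formulas.

\begin{cor}\label{cor:exact}
Let $a_1>a_m$ and $b=(1/n,\dots,1/n)$.
\begin{enumerate}
\item Suppose that $K$ omits one digit in a base which is large in terms of $a$ and $n$, or that $K=\Can$ and $a_1=a_2$. Then
\[
\dim_P(\Sing(a,b)\cap\Mat(K))=\Big(mn-\frac{n}{na_1+1}\Big)\dim K .
\]
\item If $n=1$ and $\K=[0,1]\times K_2\times\dots\times K_m$, with arbitrary missing-digit sets $K_i$ in arbitrary bases, then
\[
\dim_P(\Sing(a,1)\cap\K)=\dim\K-\frac{\min_i\dim K_i}{1+a_1}.
\]
\end{enumerate}
\end{cor}

Since $\theta\in\Sing(a,b)$ exactly when $\theta^{\mathrm T}\in\Sing(b,a)$, there are corresponding statements for uniform $a$. The bound \eqref{eq:main2} is also sharp in two situations.

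\begin{cor}\label{cor:omega}
Let $K$ be a regular set of positive dimension containing a rational number. For all weights,
\[
\lim_{\omega\to\infty}\dim_P(\Sing(a,b,\omega)\cap\Mat(K))=(mn-m)\dim K .
\]
If $n=1$, $m\ge2$ and $\omega=a_1/(1-a_1)$, then $\dim_P(\Sing(a,1,\omega)\cap K^m)=(m-1)\dim K$.
\end{cor}

\begin{rem}\label{rem:compare}
We compare Theorem \ref{thm:upper} with the main theorem of \cite{AG}. The codimensions there are
\[
\frac{\min_l\eta_lw_l}{a_1+b_1}\quad\text{and}\quad\frac{\min_l\eta_lw_l+\eta_1\gamma}{a_1+b_1},\qquad\text{where }\gamma=\frac{a_mb_n\omega}{a_m+b_n+a_m\omega},
\]
$w_1=a_m$ and $w_{d-1}=b_n$. The sequence $1/\eta_l$ must be concave and vanish at $l=0,d$, and $\eta_m$ is at most the $m$-th critical exponent. That exponent is at most $\sigma$, because the polynomials $\theta_{ij}-z$ occur in its definition. Hence $\eta_1\le m\sigma$, $\eta_{d-1}\le n\sigma$, and every admissible choice has
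\[
\min_l\eta_lw_l\le\sigma\min\{ma_m,nb_n\}.
\]
On the other hand, take $A_i=ca_i+(c-1)b_n$ with $c=1+a_m\omega/(a_m+b_n)$, and $R=c(a_1+b_1)$. This gives $\Delta(A,1)\ge\sigma(1+m\gamma)/(a_1+b_1)$. So both parts of Theorem \ref{thm:upper} are at least as strong as in \cite{AG}, and they are strictly stronger unless $a$ and $b$ are both uniform. For example, on $\Can^3$ with $a=(\frac25,\frac25,\frac15)$, the bound of \cite{AG} is $\frac{18}7\dim\Can$ and the true value is $\frac{16}7\dim\Can$.
\end{rem}

\begin{rem}\label{rem:limits}
Some arithmetic hypothesis is needed in Theorem \ref{thm:lower}. By Proposition \ref{prop:translate}, on almost every translate of $\K$ one may replace $\sigma$ by $1$ in the last bound of \eqref{eq:main1}. Thus the dimension is not a function of the weights and the $s_{ij}$ alone. We do not determine it when $a$ and $b$ are both non-uniform, nor on $\Can\times\Can$ with unequal weights. For Hausdorff dimension we obtain only the upper bounds.
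\end{rem}

Theorem \ref{thm:upper} is deduced from a dynamical statement. Given $A\in\R^m_{>0}$ with $|A|\ge1$, put
\begin{equation}\label{eq:flow}
g_t=\diag(e^{A_1t},\dots,e^{A_mt},e^{-b_1t},\dots,e^{-b_nt}),\qquad u(\theta)=\begin{pmatrix}I_m&\theta\\&I_n\end{pmatrix}.
\end{equation}
We allow $\det g_t>1$ in order to treat $\omega$-singular matrices. Let $\lambda_1(x)$ be the norm of a shortest non-zero vector of a lattice $x\subset\R^d$. Let $\Div_A(x,p)$ be the set of $\theta$ such that, for every $\delta>0$,
\[
\liminf_{T\to\infty}\frac1T\operatorname{Leb}\{t\in[0,T]:\lambda_1(g_tu(\theta)x)<\delta\}\ge p .
\]

\begin{thm}\label{thm:dyn}
Let $\K$ be a regular product, $x$ a unimodular lattice, $|A|\ge1$ and $0<p\le1$. Then
\[
\dim_P(\Div_A(x,p)\cap\K)\le s-\Delta(A,p).
\]
\end{thm}

Table \ref{tab} places these results beside the earlier ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
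\begin{tabular}{|>{\centering\arraybackslash}m{3.6cm}|>{\centering\arraybackslash}m{5.2cm}|>{\centering\arraybackslash}m{4.4cm}|}
\hline
\textbf{Problem}&\textbf{Earlier work}&\textbf{This paper}\\\hline
Codimension of $\Sing(a,b)\cap\K$& a lower bound not exceeding $\frac{\sigma\min\{ma_m,nb_n\}}{a_1+b_1}$ \cite{AG}& the lower bound $\Delta(a,1)\ge\frac{\sigma}{a_1+b_1}$\\\hline
Factors $\K_{ij}$& homogeneous self-similar, open set condition \cite{AG}& Ahlfors regular\\\hline
Exact dimension& vectors in the full cube \cite{LSST,KP1,YZ,Mir}& vectors and matrices on fractals, Corollary \ref{cor:exact}\\\hline
$\Sing(a,b,\omega)\cap\K$& upper bound \cite{AG}& a smaller upper bound, sharp as $\omega\to\infty$\\\hline
\end{tabular}
\medskip
\caption{Results for unequal weights.}\label{tab}
\end{table}

\begin{rem}
The upper bound uses the method of height functions developed in \cite{EMM,KKLM,Kh,AG}. In those papers the height is a sum of powers of covolumes, and with unequal weights it contracts only at the rate of the slowest direction. Our height instead records how far one can move into the expanding cone of diagonal matrices (cf.\ \cite{Shi}) before a typical translate of the lattice leaves the cusp. The estimate of Section \ref{sec:small} shows that it contracts at every rate below $\sigma|A|$. The passage from boxes to cubes, which produces \eqref{eq:Delta}, is the usual one for self-affine sets \cite{Fal}.

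The lower bound uses Khintchine's nested construction, as in \cite{KMW}. We freeze a long block of digits, as in \cite{Sch,KP2}, but in one row only. This keeps a dual vector short on a thin slab. Such slabs, together with quantitative non-divergence, are used for Lebesgue measure in \cite{Mir}. The difficulty on a fractal is to prolong the excursion, since the zero set of the next short form may miss $\K$. We overcome it with the Fourier $\ell^1$ bound for missing-digit measures used by Yu \cite{Yu} and by Chow, Varj\'u and Yu \cite{CVY}.
\end{rem}

\section{Notation}

\subsection{Conventions}
We write $[m]=\{1,\dots,m\}$ and use $\|\cdot\|$ for the maximum norm. For a vector $\xi$, put $|\xi|=\sum_i|\xi_i|$ and $\xi_I=\sum_{i\in I}\xi_i$, and let $\xi\wedge H$ have coordinates $\min\{\xi_i,H\}$. For a polynomial $P$, let $\|P\|$ be the largest modulus of a coefficient. In bounded degree, $\|P\|$ is comparable to the supremum of $|P|$ on the unit cube, it changes by a bounded factor under a bounded translation of the variables, and $\|PQ\|\asymp\|P\|\|Q\|$.

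The packing dimension of $E$ is the infimum of $\sup_k\overline{\dim}_BF_k$ over all countable covers of $E$ by compact sets $F_k$, where $\overline{\dim}_B$ is the upper box dimension \cite[Ch.~3]{Fal}.

\subsection{Boxes and Blow-ups}
Let $\mu$ be the product of the regular measures on the sets $\K_{ij}$. A \emph{box} is a set $B=\{\theta:|\theta_{ij}-z_{ij}|<\rho_{ij}\}$ with centre $z\in\K$ and radii $0<\rho_{ij}\le3^d$. Its concentric dilate by $c$ is $cB$. The \emph{blow-up} of $\mu$ on $B$ is the image $\nu$ of $\mu|_B/\mu(B)$ in the coordinates $\phi_{ij}=(\theta_{ij}-z_{ij})/\rho_{ij}$. It is a product of probability measures $\nu_{ij}$ on $[-1,1]$, and
\begin{equation}\label{eq:frostman}
\nu_{ij}([x-r,x+r])\ll r^\sigma\qquad(x\in\R,\ r>0)
\end{equation}
uniformly in $B$. The letter $\nu$ always denotes a blow-up, and all estimates are uniform in $\nu$.

\begin{lem}\label{lem:poly}
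If $0<\beta<\sigma$ and $P\ne0$ has degree at most one in each variable, then $\int|P|^{-\beta}\,d\nu\ll_\beta\|P\|^{-\beta}$.
\end{lem}
\begin{proof}
In one variable, $\int|cx+c'|^{-\beta}d\nu_{ij}(x)\ll\max\{|c|,|c'|\}^{-\beta}$. This is clear if $|c'|\ge2|c|$, and follows from \eqref{eq:frostman} otherwise. In general, write $P=xP_1+P_0$ for one variable $x$, integrate in $x$, and apply induction to whichever of $P_0,P_1$ has the larger norm.
\end{proof}

\subsection{Exterior Powers}
We index the coordinates $v_{I,J}$ of $v\in\bigwedge^l(\R^m\times\R^n)$ by pairs $I\subset[m]$, $J\subset[n]$ with $\#I+\#J=l$. The coordinates of $u(\theta)v$ are the polynomials
\begin{equation}\label{eq:plucker}
P_{I,J}(\theta)=\sum_{I'\subset I,\ J'\supset J}\pm\,v_{I',J'}\det\theta_{I\setminus I',\,J'\setminus J}.
\end{equation}
Thus $P_{I,J}$ involves only the entries $\theta_{ij}$ with $i\in I$ and $j\notin J$. It is affine in each of them, and
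\begin{equation}\label{eq:derivative}
\partial P_{I,J}/\partial\theta_{ij}=\pm P_{I\setminus\{i\},J\cup\{j\}} .
\end{equation}
Distinct minors have no monomial in common, so $\|P_{I,J}\|$ is the largest $|v_{I',J'}|$ occurring in \eqref{eq:plucker}.

\subsection{Lattices}
For a subgroup $V$ of a lattice, $v_V$ is the wedge product of a basis of $V$, and $v_{\{0\}}=1$. A lattice $y$ is \emph{$\delta$-dense} if every point lies within $\delta$ of it. Let $y^*$ be the dual lattice. By Mahler's transference theorem \cite[Ch.~VIII]{Cas}, $y$ is $O(1/\lambda_1(y^*))$-dense, and $\lambda_1(y^*)\gg\lambda_1(y)^{d-1}$ if $y\subset\R^d$ is unimodular.

\begin{lem}\label{lem:ND}
Let $B$ be a box with radii at most $1$, $y\subset\R^d$ a lattice, $h\in\mathrm{GL}_d(\R)$ and $\varrho>0$. Suppose that $\sup_{\theta\in B}\|hu(\theta)v_V\|\ge\varrho^{\operatorname{rank}V}$ for every non-zero subgroup $V\subset y$. Then, for all $\e>0$,
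\[
\mu\{\theta\in B:\lambda_1(hu(\theta)y)\le\e\varrho\}\ll\e^{\sigma/2}\mu(B).
\]
\end{lem}
\begin{proof}
We may rescale $h$ so that $\varrho=1$, and pass to blow-up coordinates. The quantitative non-divergence theorem \cite[Thm.~2.2]{Kl} gives this conclusion under three conditions. The measure must be doubling on $3^dB$, the functions $\|hu(\cdot)v_V\|$ must be $(C,\sigma/2)$-good there, and their suprema over $B\cap\K$ must be $\gg1$. Here $F$ is $(C,\sigma/2)$-good if, on each ball centred on the support, the set where $|F|$ is less than $\e$ times its supremum over the support in that ball has relative measure at most $C\e^{\sigma/2}$. Doubling holds uniformly by regularity. The other two conditions follow from Lemma \ref{lem:poly}, since the coordinates of $hu(\theta)v_V$ are affine in each variable.
\end{proof}

After conjugating by a diagonal matrix, the lemma also applies to a blow-up $\nu$ on the unit cube.

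\section{The Small Ball Estimate}\label{sec:small}

Fix $0<\beta<\sigma$. For $1\le l\le m$, $v\in\bigwedge^l\R^d$ and $\xi\in\R^m$, define
\begin{equation}\label{eq:Nplus}
N^+_\xi(v)=\max_{\#I=l}e^{\xi_I}\|P_{I,\emptyset}\|=\max_{I,J}e^{\xi^*(I)}|v_{I,J}|,
\end{equation}
where $\xi^*(I)$ is the maximum of $\xi_{I'}$ over the sets $I\subset I'\subset[m]$ with $\#I'=l$.

\begin{prop}\label{prop:small}
There is $C_0=C_0(d)$ with the following property. If $H\in\R$ and $N^+_{\xi\wedge H}(v)\ge C_0$, then the set $E=\{\theta:|P_{I,\emptyset}(\theta)|\le e^{-\xi_I}\text{ whenever }\#I=l\}$ satisfies
\[
\nu(E)\ll\exp\Big(-\beta\sum_i(\xi_i-H)_+\Big).
\]
\end{prop}

\begin{proof}
Put $\chi=\xi\wedge H$, $z=\xi-\chi$ and $S=\{i:z_i>0\}$. Let $D$ be large in terms of $d$, and choose $(I_0,J_0)$ maximising $D^{\#J}e^{\chi^*(I)}|v_{I,J}|$. Put $r=\#J_0$ and $W=e^{\chi^*(I_0)}$. With $C_0\ge4D^n$ we have $W|v_{I_0,J_0}|\ge4$. Since $\chi$ takes its largest value at every element of $S$, the maximum defining $\chi^*(I_0)$ is attained by adding to $I_0$ as many elements of $S$ as possible, chosen arbitrarily.

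\noindent{\bf Case 1:} $r\ge\#(S\setminus I_0)$. There is $I\supset I_0\cup S$ with $\#I=l$ and $e^{\chi_I}=W$. On $E$ we have $|P_{I,\emptyset}|\le e^{-|z|}/W\le e^{-|z|}\|P_{I,\emptyset}\|$. The result follows from Lemma \ref{lem:poly}.

\noindent{\bf Case 2:} $r<\#(S\setminus I_0)$. If $I'\subsetneq I_0$, then $\chi^*(I')\ge\chi^*(I_0)$, and so $|v_{I',J'}|\le|v_{I_0,J_0}|/D$ for all $J'$. By \eqref{eq:plucker}, it follows that $W|P_{I_0,J_0}|\ge2$ on the unit cube. If $r=0$, this gives $\nu(E)=0$. Otherwise, write $J_0=\{j_1,\dots,j_r\}$ and $J_k=\{j_{k+1},\dots,j_r\}$, and put
\[
M_k(\theta)=W\max\{|P_{I,J_k}(\theta)|:I_0\subset I\subset I_0\cup S,\ \#I=\#I_0+k\},\qquad c=\#(S\setminus I_0)-r+1 .
\]
Then $M_0\ge2$, and $M_{k-1}$ does not depend on column $j_k$.

Let $1\le k\le r$. Fix all columns other than $j_k$, choose a set $I$ attaining $M_{k-1}$, and fix also $\theta_{ij_k}$ for $i\in I$. For $i\in S\setminus I$, the function $WP_{I\cup\{i\},J_k}$ now depends on $\theta_{ij_k}$ alone. By \eqref{eq:derivative} it is affine with slope $\pm M_{k-1}$. There are at least $c$ such indices $i$, and the corresponding variables are independent. By \eqref{eq:frostman}, the conditional probability that $M_k\le\delta M_{k-1}$ is $\ll\delta^{\sigma c}$ for $\delta\le1$. As $\beta<\sigma$, induction on $k$ gives
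\begin{equation}\label{eq:moment}
\int M_k^{-\beta c}\,d\nu\ll1\qquad(0\le k\le r).
\end{equation}

Now use the same conditioning with $k=r$, so that $\#(S\setminus I)=c$. On $E$ we have $W|P_{I\cup\{i\},\emptyset}|\le e^{-z_I-z_i}$ for each $i\in S\setminus I$. The conditional probability of $E$ is therefore
\[
\ll\prod_{i\in S\setminus I}\big(e^{-z_I-z_i}/M_{r-1}\big)^\beta\le e^{-\beta|z|}M_{r-1}^{-\beta c}.
\]
Integrating and using \eqref{eq:moment} completes the proof.
\end{proof}

\begin{rem}\label{rem:dual}
Formulas \eqref{eq:plucker} and \eqref{eq:derivative} keep their form if we transpose $\theta$ and relabel $(I,J)$ as $(J^c,I^c)$. Hence Proposition \ref{prop:small} has a dual version for $m\le l<d$ and $\eta\in\R^n$. In it, $N_\xi^+$ is replaced by
\[
N^-_\eta(v)=\max_{\#J=l-m}e^{\eta_{J^c}}\|P_{[m],J}\|,
\]
and $E$ by the set where $|P_{[m],J}|\le e^{-\eta_{J^c}}$ for all $J$.
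\end{rem}

\section{Height Functions}

Fix $A\in\R^m_{>0}$ with $|A|\ge1$, and let $g_t$ be as in \eqref{eq:flow}. Let $\mathcal X$ be the space of lattices in $\R^d$ of covolume at least $1$.

\begin{prop}\label{prop:height}
For every $0<\kappa<\sigma|A|$ there is a Borel function $f:\mathcal X\to[1,\infty)$ with the following properties.
\begin{enumerate}
\item $f(u(\theta)x)\asymp f(x)$ for $\|\theta\|\le1$.
\item $f(x)\to\infty$ uniformly as $\lambda_1(x)\to0$.
\item For each sufficiently large $t$ there is $c_t>0$ such that, for all $x$ and $\nu$,
\[
\int f(g_tu(\theta)x)\,d\nu(\theta)\le e^{-\kappa t}f(x)+c_t .
\]
\end{enumerate}
\end{prop}

Choose $\beta<\sigma$ with $\beta|A|>\kappa$, and let $\e\in(0,1)$ be small. Implied constants in this section do not depend on $\e$ or $t$. Fix $\Theta$ bounding all the ratios $A_i/A_{i'}$ and $b_j/b_{j'}$. Call a positive vector \emph{balanced} if the ratio of any two of its coordinates is at most $\Theta$. Sums of balanced vectors are balanced, and so are their truncations $\xi\wedge H$ with $H>0$. Let $\Cone$ be the cone of pairs $\zeta=(\xi,\eta)\in\R^m\times\R^n$ of balanced vectors with $|\xi|=|\eta|$, and write $h(\zeta)$ for this common value. Every coordinate of $\zeta$ is at least $c_0h(\zeta)$, where $c_0=1/(d\Theta)$.

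For $v\in\bigwedge^l\R^d$ and $\zeta\in\Cone$, define
\[
N_\zeta(v)=e^{\e l(d-l)h(\zeta)}\max_{I,J}e^{\xi_I-\eta_J}\|P_{I,J}\|,
\]
and put $N_\zeta(V)=N_\zeta(v_V)$. Enlarging $I$ and shrinking $J$ can only increase the expression being maximised. So the maximum equals $N^+_\xi(v)$ for $1\le l\le m$, and $N^-_\eta(v)$ for $m\le l<d$.

\begin{lem}\label{lem:N}
Let $\zeta,\zeta'\in\Cone$ and $h=h(\zeta)$.
\begin{enumerate}
\item[(a)] For $\|\theta\|\le1$ and $t\ge0$, we have $N_\zeta(u(\theta)v)\asymp N_\zeta(v)$ and $N_\zeta(g_tv)=e^{O(t)}N_\zeta(v)$. Also $N_{\zeta'}(v)=e^{O(|\zeta-\zeta'|)}N_\zeta(v)$.
\item[(b)] If $0<l<d$ and $0<\tau\le1$, then $N_{\tau\zeta}(v)\le e^{-c_0(1-\tau)h}N_\zeta(v)$.
\item[(c)] If $V\ne W$ are primitive subgroups of equal rank in a lattice, then
\[
N_\zeta(V\cap W)N_\zeta(V+W)\ll e^{-2\e h}N_\zeta(V)N_\zeta(W).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is immediate from the definition. Part (b) holds because the exponents $\xi_I$ and $\eta_{J^c}$ in $N^\pm$ are at least $c_0h$.

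For (c), put $D=\diag(e^{\xi},e^{-\eta})$ and $F_V(\theta)=\|Du(\theta)v_V\|$. By \cite[Lem.~5.6]{EMM} we have $F_{V\cap W}F_{V+W}\ll F_VF_W$ pointwise. Since $\|PQ\|\asymp\|P\|\|Q\|$, the same inequality holds for the four suprema over the unit cube. These suprema are comparable to the maxima in the definition of $N_\zeta$. Finally, the ranks of $V\cap W$ and $V+W$ are $l-k$ and $l+k$ with $k\ge1$, and
\[
(l-k)(d-l+k)+(l+k)(d-l-k)=2l(d-l)-2k^2 .\qedhere
\]
\end{proof}

For $x\in\mathcal X$, let
\[
\U(x)=\{\zeta\in\Cone:N_\zeta(V)\le1\text{ for some primitive }V\subset x\text{ with }0<\operatorname{rank}V<d\}.
\]
Letting $\tau\to0$ in (b) gives $N_\zeta(v)\ge e^{c_0h}\|v\|$, so $\U(x)$ is bounded. Part (b) also has the following consequence, for $r\ge0$ and $0<\operatorname{rank}V<d$:
\begin{equation}\label{eq:shrink}
N_\zeta(V)\le e^r\ \text{ and }\ h(\zeta)>\frac r{c_0}\quad\Longrightarrow\quad\Big(1-\frac r{c_0h(\zeta)}\Big)\zeta\in\U(x).
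\end{equation}
This scaling moves $\zeta$ by $O(r)$. For each cube $Q$ of the unit grid of $\R^d$ which meets $\Cone$, fix a point $\zeta_Q\in Q\cap\Cone$. The height function is
\[
f(x)=1+\sum_{Q\cap\,\U(x)\ne\emptyset}e^{\beta h(\zeta_Q)}.
\]

\begin{proof}[Proof of Proposition \ref{prop:height}]
By (a) and \eqref{eq:shrink}, a cube meeting $\U(u(\theta)x)$ lies within bounded distance of the origin or of a cube meeting $\U(x)$. This proves (1). If $v$ is a shortest vector of $x$, then $N_\zeta(v)\le e^{O(h(\zeta))}\lambda_1(x)$. So $\U(x)$ contains any given bounded part of $\Cone$ once $\lambda_1(x)$ is small. This proves (2).

For (3), let $t\ge1$ and let $h_t$ be large in terms of $t$ and $\e$. Fix a cube $Q$, write $\zeta=\zeta_Q=(\xi,\eta)$ and $h=h(\zeta)$, and put
\[
p_Q=\nu\{\theta:Q\cap\U(g_tu(\theta)x)\ne\emptyset\}.
\]
We claim that if $h\ge h_t$ and $p_Q>0$, then there is $\zeta'\in\U(x)$ such that
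\begin{equation}\label{eq:claim}
|\zeta'-\zeta|\ll t,\qquad p_Qe^{\beta h}\ll e^{-\beta|A|t+O(\e t)}e^{\beta h(\zeta')}.
\end{equation}
Assume this for the moment. Each cube meeting $\U(x)$ contains the point $\zeta'$ for only $O(t^d)$ cubes $Q$. Summing over $Q$ therefore gives
\[
\int f(g_tu(\theta)x)\,d\nu\le Ct^de^{-\beta|A|t+C\e t}f(x)+c_t,
\]
where $c_t$ accounts for the constant term and the cubes with $h<h_t$. This is (3) if $\e$ is small and $t$ is large.

We now prove the claim. If $Q$ meets $\U(g_tu(\theta)x)$, then by (a) some primitive $V\subset x$ with $0<\operatorname{rank}V<d$ satisfies
\begin{equation}\label{eq:active}
N_\zeta(g_tu(\theta)v_V)\le C'
\end{equation}
for a constant $C'$. Call $V$ \emph{active} if \eqref{eq:active} holds for some $\|\theta\|\le1$. Every active $V$ has $N_\zeta(V)\le e^{O(t)}$.

\noindent{\bf Case 1:} Two distinct active subgroups have the same rank. Put $\zeta'=(1+|A|t/h)\zeta$. By (c) and (a), their intersection or the saturation of their sum is a subgroup $V'$ with $N_{\zeta'}(V')\le e^{O(t)-\e h}<1$. Since $N_{\zeta'}(\{0\})=1$ and $N_{\zeta'}(x)=\covol(x)\ge1$, the rank of $V'$ is neither $0$ nor $d$. Hence $\zeta'\in\U(x)$, and \eqref{eq:claim} holds because $p_Q\le1$.

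\noindent{\bf Case 2:} There is at most one active subgroup of each rank. Then one subgroup $V$, of rank $l$ say, satisfies \eqref{eq:active} on a set $E$ with $\nu(E)\ge p_Q/d$.

Suppose first that $l\le m$. Put $v=e^{\e l(d-l)h}v_V/C'$ and $\tilde\xi=\xi+tA$. For $\theta\in E$, the vector $w=u(\theta)v$ satisfies
\begin{equation}\label{eq:w}
e^{\xi^*(I)+t(A_I-b_J)}|w_{I,J}|\le1\qquad\text{for all }I,J.
\end{equation}
For $J=\emptyset$ this says that $|P_{I,\emptyset}(\theta)|\le e^{-\tilde\xi_I}$.

Put $H_0=\max_i\tilde\xi_i-(|A|+1)t$. If $J\ne\emptyset$, complete $I$ to a set of size $l$ by adding the indices with the largest $\tilde\xi_i$. This completion is optimal for both $\tilde\xi$ and $\tilde\xi\wedge H_0$, and it contains an index where $\tilde\xi$ is maximal. Hence
\[
(\tilde\xi\wedge H_0)^*(I)\le\tilde\xi^*(I)-(|A|+1)t\le\xi^*(I)-t .
\]
As $A_I-b_J\ge-1$, \eqref{eq:w} now gives $N^+_{\tilde\xi\wedge H_0}(w)\le1$. After enlarging $C_0$, we obtain $N^+_{\tilde\xi\wedge H_0}(v)\le C_0$.

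Let $H$ be the largest number in $[H_0,\max_i\tilde\xi_i]$ with $N^+_{\tilde\xi\wedge H}(v)\le C_0$, and put $\xi'=\tilde\xi\wedge H$. Either $\xi'=\tilde\xi$, or $N^+_{\xi'}(v)=C_0$ and Proposition \ref{prop:small} applies. In both cases
\[
p_Q\ll e^{-\beta(h+|A|t-|\xi'|)}.
\]
The point $\zeta''=(\xi',|\xi'|\eta/h)$ lies in $\Cone$, within $O(t)$ of $\zeta$, and
\[
N_{\zeta''}(V)\le C_0C'e^{\e l(d-l)(|\xi'|-h)}\ll e^{O(\e t)}.
\]
Applying \eqref{eq:shrink} to $\zeta''$ gives $\zeta'\in\U(x)$ with $h(\zeta')\ge|\xi'|-O(1+\e t)$. This proves \eqref{eq:claim}.

Suppose next that $l>m$, and put $b'_j=b_j+(|A|-1)/(d-l)$. The vector $b'$ is balanced, and $|A|\le|b'|\le n|A|$. The matrix $g_t$ multiplies the coordinate $([m],J)$ by $e^{tb'_{J^c}}$, and every other coordinate by at least $e^{-t}$. By Remark \ref{rem:dual}, the preceding argument applies with $(N^-,\eta,b')$ in place of $(N^+,\xi,A)$. It gives \eqref{eq:claim} with $|b'|$ in place of $|A|$, which is stronger.
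\end{proof}

\section{Contraction and Covering}

Let $B_T(z)$ be the box with centre $z$ and radii $e^{-(A_i+b_j)T}$. If $\phi$ is the blow-up coordinate of $\theta$ for this box, then
\begin{equation}\label{eq:conj}
g_Tu(\theta)=u(\phi)g_Tu(z).
\end{equation}
The following iteration is a version of the one in \cite{KKLM,AG} which does not use self-similarity.

\begin{prop}\label{prop:measure}
Let $0<\kappa<\sigma|A|$ and $0<q\le1$. There are $t,\delta>0$ with the following property. For $x\in\mathcal X$, let $E_N$ be the set of $\theta\in\K$ such that $\lambda_1(g_{kt}u(\theta)x)<\delta$ for at least $qN$ integers $k\in[0,N)$. Then
\[
\mu\Big(\bigcup_{z\in E_N}B_{Nt}(z)\Big)\ll_xe^{-q\kappa Nt}.
\]
\end{prop}

\begin{proof}
Choose $\kappa'\in(\kappa,\sigma|A|)$, apply Proposition \ref{prop:height} with $\kappa'$, and put $F=f+c_t$. Property (1) holds for $F$ with constants independent of $t$. Also
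\[
\int F(g_tu(\phi)y)\,d\nu(\phi)\le e^{-\kappa't}f(y)+2c_t .
\]
This is always at most $2F(y)$. By property (2), there is $\delta=\delta(t)$ such that it is at most $2e^{-\kappa't}F(y)$ when $\lambda_1(y)<\delta$.

Fix $Z\subset\{0,\dots,N-1\}$, and let $E$ be the set of $\theta\in\K$ with $\lambda_1(g_{kt}u(\theta)x)<\delta$ for all $k\in Z$. Put $w_k=e^{-\kappa't}$ for $k\in Z$ and $w_k=1$ otherwise. Define
\[
U_k=\bigcup_{z\in E}B_{kt}(z),\qquad \mathcal I_k=\int_{U_k}F(g_{kt}u(\theta)x)\,d\mu(\theta).
\]
Take a maximal family of points $z\in E$ for which the boxes $\frac14B_{kt}(z)$ are disjoint. The boxes $\frac12B_{kt}(z)$ cover $E$, so for large $t$ the boxes $B_{kt}(z)$ cover $U_{k+1}$. By \eqref{eq:conj}, regularity and property (1),
\[
\mathcal I_{k+1}\le2w_k\sum_z\mu(B_{kt}(z))F(g_{kt}u(z)x)\le Cw_k\mathcal I_k,
\]
with $C$ independent of $t$. Hence $\mu(U_N)\le C^Ne^{-\kappa't\#Z}\mathcal I_0$. Sum over the at most $2^N$ sets $Z$ with $\#Z\ge qN$, and take $t$ so large that $2C\le e^{q(\kappa'-\kappa)t}$.
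\end{proof}

\begin{lem}\label{lem:cover}
Let $\emptyset\ne E\subset\K$ and $t,c>0$. Suppose that $\mu(\bigcup_{z\in E}B_T(z))\ll e^{-cT}$ for all large $T\in t\N$. Then, for every $R>0$,
\[
\overline{\dim}_BE\le s-\frac1R\Big(c-\sum_{i,j}s_{ij}(A_i+b_j-R)_+\Big).
\]
\end{lem}
\begin{proof}
A maximal disjoint family as above shows that $E$ is covered by
\[
\ll\exp\Big(T\sum_{i,j}s_{ij}(A_i+b_j)-cT\Big)
\]
boxes $B_T(z)$. By regularity, the part of $\K$ in each box is covered by $\ll\exp(T\sum s_{ij}(R-A_i-b_j)_+)$ cubes of side $e^{-RT}$. Multiply the two counts and use $y+(R-y)_+=R+(y-R)_+$.
\end{proof}

\section{Linear Forms Near Missing-Digit Sets}

We turn to the lower bound. Its analytic input is the following lemma, in which the lattice is arbitrary.

\begin{lem}\label{lem:fourier}
For each $M\ge1$ there are $\alpha,\base_0>0$, depending only on $M$ and $n$, with the following property. Let $K$ omit at most $\base^\alpha$ digits in a base $\base\ge\base_0$. Let $1\le k\le m$, and let $\Gamma\subset\R^k\times\R^n$ be a $\delta$-dense lattice, with $\delta$ small in terms of $K,M,d$. Then there are $(q,p)\in\Gamma$ and $z\in K^n$ with
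\[
q\in[1,2]^k,\qquad\|q_1z+p\|\le\delta^M .
\]
\end{lem}

\begin{proof}
We first recall the $\ell^1$ bound of \cite{Yu,CVY}. Let $\mu_K$ be the natural measure on $K$, let $\mathcal D$ be the digit set, and put $G(x)=|\sum_{j\in\mathcal D}e^{2\pi ijx}|/\#\mathcal D$. Assume $\alpha\le1/2$. Bound the complete sum by the Dirichlet kernel, and the sum over omitted digits by Cauchy--Schwarz and Parseval. For $\base\ge\base_0(\alpha)$ this gives
\[
\sum_{j=0}^{\base-1}G(x+j/\base)\le C(\log\base+\base^{\alpha/2})\le\base^\alpha .
\]
We have $|\hat\mu_K(\xi)|\le\prod_{j=1}^rG(\xi/\base^j)$, and the first $r-1$ factors have period $\base^{r-1}$. By induction, the integral of this product over $[0,\base^r]$ is at most $\base^{\alpha r}$. Therefore
\begin{equation}\label{eq:l1}
\int_{-X}^X|\hat\mu_K(\xi)|\,d\xi\ll X^\alpha\qquad(X\ge1).
\end{equation}

Consider the convex body $\Omega=\{(q,p):q\in[1,2]^k,\ -p/q_1\in[-1,2]^n\}$. Let $\lambda$ be the image under $(q,p)\mapsto-p/q_1$ of $\covol(\Gamma)$ times counting measure on $\Gamma\cap\Omega$. Let $\lambda_0$ be the image of Lebesgue measure on $\Omega$. Then $\lambda_0$ has constant density at least $1$ on $[-1,2]^n$. Put $N=\delta^{-1/2}$. We claim that, for some $c=c(M)>0$,
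\begin{equation}\label{eq:decay}
|\hat\lambda(\xi)-\hat\lambda_0(\xi)|\ll N^{-c}\qquad\text{for }\|\xi\|_2\le N^{2M+4}.
\end{equation}

The lattice has a fundamental domain of diameter $O(\delta)$. Comparing the sum with the integral gives an error $O(\delta(1+\|\xi\|_2))$, which suffices for $\|\xi\|_2\le N^{3/2}$. For larger $\xi$ we have $\hat\lambda_0(\xi)\ll1/N$, so only $\hat\lambda$ needs to be bounded.

Choose $v\in\Gamma$ within $\delta$ of $N^{-1}(1,0,\dots,0;4\sqrt n\,\xi/\|\xi\|_2)$. Let $v_1$ be its first coordinate and $v'$ its component in $\R^n$. A coset of $\Z v$ meets $\Omega$ in a progression $(q,p)+jv$ of length $O(N)$. There are $O(1/(N\covol\Gamma))$ cosets meeting $\Omega$, because each has at least $N$ points in a fixed ball. Along a progression starting at $(q,p)\in\Omega$, the phase is
\[
\varphi(j)=\frac{\xi\cdot(p+jv')}{q_1+jv_1}=\frac{\xi\cdot v'}{v_1}+\frac{\xi\cdot(p-q_1v'/v_1)}{q_1+jv_1}.
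\]
Since $\|p/q_1\|_2\le2\sqrt n$, the last numerator has modulus $\asymp\|\xi\|_2$. Choose the integer $r\in[3,2M+6]$ with $N^{r-3/2}<\|\xi\|_2\le N^{r-1/2}$. Then $|\varphi^{(r)}|\asymp y$, where $y=\|\xi\|_2N^{-r}\in[N^{-3/2},N^{-1/2}]$. With $J=2^{r-1}$, van der Corput's derivative test \cite[Thms.~5.11, 5.13]{Tit} gives
\[
\sum_je^{2\pi i\varphi(j)}\ll1+Ny^{1/(2J-2)}+N^{1-2/J}y^{-1/(2J-2)}\ll N^{1-c}.
\]
Here we used $3/(4J-4)<2/J$. Summing over the cosets proves \eqref{eq:decay}.

Let $\psi$ be the convolution of $\mu_K^{\otimes n}$ with a fixed smooth non-negative bump function of integral one, rescaled to have radius $\delta^{M+1}$. Then $\int\psi\,d\lambda_0\ge1$. The integral of $|\hat\psi|$ over $\|\xi\|_2>\delta^{-M-2}$ is $o(1)$, by the rapid decay of the transform of the bump function. So \eqref{eq:l1} and \eqref{eq:decay} give
\[
\Big|\int\psi\,d(\lambda-\lambda_0)\Big|\ll\delta^{c/2-(M+2)n\alpha}+o(1).
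\]
This tends to zero if $\alpha$ is small in terms of $M$ and $n$. Hence $\int\psi\,d\lambda>0$, and some point $-p/q_1$ lies within $\delta^{M+1}$ of $K^n$.
\end{proof}

For the rest of this section and the next, assume the hypotheses of Theorem \ref{thm:lower}. The \emph{leading rows} are row $1$ in case (i), and rows $1,2$ in case (ii). A large number $M$, depending only on $a,b$ and a lower bound for $\sigma$, will be chosen in Section \ref{sec:excursions}. The constants $\alpha,\base_0$ of Theorem \ref{thm:lower} are those of Lemma \ref{lem:fourier} for the exponent $M+1$.

A \emph{form} is a pair of row vectors $\ell=(q,p)\in\Z^m\times\Z^n$, and $\ell(\theta)=q\theta+p\in\R^n$. Given $\theta\in\K$, a set $I\subset[m]$ containing $1$, and numbers $X_i>0$ and $\rho_j\in(0,1]$, consider the map
\begin{equation}\label{eq:embed}
\ell\longmapsto\Big(\Big(\frac{q_i}{X_i}\Big)_{i\in I},\ \Big(\frac{\ell(\theta)_j}{X_1\rho_j}\Big)_{j\in[n]}\Big).
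\end{equation}
If $I=[m]$, the image of the group of all forms is a lattice. Up to the signs of the coordinates, its dual is
\begin{equation}\label{eq:duallattice}
\diag(X_1,\dots,X_m,X_1\rho_1,\dots,X_1\rho_n)\,u(\theta)\Z^d .
\end{equation}

\begin{lem}\label{lem:root}
Suppose that \eqref{eq:embed} maps a group $\Gamma$ of forms onto a $\delta$-dense lattice, with $\delta$ sufficiently small. In case (ii), suppose also that either $2\in I$ and $X_2=X_1$, or $q_2=cq_1$ on $\Gamma$ for some $c\in[\frac12,2]$. Then there are $\ell\in\Gamma$ and $\theta^*\in\K$ such that
\[
X_i\le q_i\le2X_i\quad(i\in I),\qquad|\ell(\theta^*)_j|\le\delta^MX_1\rho_j\quad(j\in[n]).
\]
The matrix $\theta^*$ differs from $\theta$ only in the leading rows, and by at most $\rho_j$ in column $j$. In case (ii), one can arrange that $\ell(\theta^*)=0$.
\end{lem}

\begin{proof}
Let $K$ be the set in the leading rows. Each leading entry $\theta_{ij}$ lies in a cylinder $c_{ij}+\rho'_jK\subset K$ with $\rho_j\ll\rho'_j\le\rho_j$. In \eqref{eq:embed}, replace these entries by $c_{ij}$, and $\rho_j$ by $\rho'_j$. This changes the lattice by an invertible linear map of bounded norm, so the new lattice is $O(\delta)$-dense. In case (i), apply Lemma \ref{lem:fourier} with exponent $M+1$, and put $\theta^*_{1j}=c_{1j}+\rho_j'z_j$.

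In case (ii), we use the classical identity $y\Can+y'\Can=[0,y+y']$ for $y,y'>0$ with $\frac13\le y'/y\le3$. It holds because this interval is the union of its images under the four similarities which generate $y\Can+y'\Can$. Choose $\ell$ whose image is close to $(\frac32,\dots,\frac32;-\frac12,\dots,-\frac12)$. Applying the identity in each column, with $y=q_1/X_1$ and $y'=q_2/X_1$, gives an exact zero of $\ell$ in the chosen cylinders.
\end{proof}

\section{Long Excursions}\label{sec:excursions}

In this section $A=a$. Let $\Rat$ be the dense set of matrices in $\K$ whose row $i_0$ is rational. Put $\lambda^*(\theta,t)=\lambda_1((g_tu(\theta)\Z^d)^*)$. Thus $\lambda^*(\theta,t)\le\e$ exactly when some non-zero form is \emph{$\e$-short} at time $t$, meaning that
\[
|q_i|\le\e e^{a_it}\quad(i\in[m]),\qquad|\ell(\theta)_j|\le\e e^{-b_jt}\quad(j\in[n]).
\]

\begin{prop}\label{prop:excursion}
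For every $\theta^0\in\Rat$ and $\e>0$ there is $t_0$ such that, for every neighbourhood $W$ of $\theta^0$, the set
\[
\mathcal E=\{\theta\in\Rat\cap W:\lambda^*(\theta,t)\le\e\text{ for all }t\ge t_0\}
\]
has upper box dimension at least $s-s_0/(a_1+b_n)$.
\end{prop}

\subsection{The Slab}
Let $r$ be row $i_0$ of $\theta^0$, with common denominator $q_0$, and let $\ell_0(\theta)=q_0(\theta_{i_0}-r)$. Choose $t_0$ with $q_0\le\e e^{a_{i_0}t_0}$. Choose $\rho_0<1/2$ so that $W$ contains the cube of radius $2\rho_0$ about $\theta^0$.

Fix a small $\tau>0$, let $T\to\infty$, and put $L=\tau T$. Multiplicative constants may depend on all the fixed data. Constants $O(\cdot)$ inside exponents depend only on $d$.

Let $S$ be the box centred at $\theta^0$ with radius $e^{-b_jT-2L}$ in position $(i_0,j)$, and radius $\rho_0$ in all other rows. Then
\begin{equation}\label{eq:slab}
\mu(S)\asymp e^{-s_0(T+2nL)},
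\end{equation}
and $\ell_0$ is $\e$-short throughout $[t_0,T]$ at every point of $2S\subset W$.

\begin{lem}\label{lem:slab}
Let $\xi\in\R^m_{>0}$, $\eta\in\R^n$ and $0\ne w\in\bigwedge^l\Z^d$ with $l\ge1$. Then $\sup_{\theta\in S}\|\diag(e^\xi,e^{-\eta})u(\theta)w\|\gg e^y$, where $y$ is one of the numbers
\[
\min_i\xi_i,\qquad|\xi|-\eta_J,\qquad|\xi|-\eta_J-b_jT-2L\qquad(J\subset[n],\ j\notin J).
\]
For a box with fixed radii, the third possibility can be omitted.
\end{lem}
\begin{proof}
Choose $(I_0,J_0)$ with $w_{I_0,J_0}\ne0$ and $\#J_0$ maximal. If $l<m$, take $J=\emptyset$ and $I\supset I_0$ of size $l$ with $i_0\notin I\setminus I_0$. If $l\ge m$, take $I=[m]$ and $J\subset J_0$ of size $l-m$. By \eqref{eq:plucker}, $P_{I,J}$ has a monomial of top degree with coefficient $\pm w_{I_0,J_0}$. This coefficient is unchanged by translation. So $\sup_S|P_{I,J}|$ is at least a constant times the product of the radii of the variables in the monomial. If $l<m$, none of these variables lies in row $i_0$. If $l\ge m$, at most one does, and its column is not in $J$.
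\end{proof}

\subsection{The First Form}

\begin{lem}\label{lem:first}
Suppose $M\ge5d+6$. There are $C_1=C_1(d)$ and a relatively open set $G\subset S\cap\K$, with $\mu(G)\ge e^{-C_1L}\mu(S)$, such that the following holds. For each $\theta\in G$ there are a form $\ell_1=(q,p)$ and $\theta^1\in\K$ with
\[
e^{a_iT-3L}\le|q_i|\le e^{a_iT-L/2},\qquad|\ell_1(\theta^1)_j|\le e^{-b_jT-(M-C_1)L}.
\]
The matrix $\theta^1$ differs from $\theta$ only in the leading rows, and by at most $e^{-(a_1+b_j)T+C_1L}$ in column $j$. In case (ii), $\ell_1(\theta^1)=0$.
\end{lem}

\begin{proof}
{\bf Case 1:} $n\ge2$. Take $I=[m]$, $X_i=e^{a_iT-L}$ and $X_1\rho_j=e^{-b_jT+5dL}$. Apply Lemma \ref{lem:slab} to the diagonal matrix in \eqref{eq:duallattice}. Each of the numbers $y$ either contains a positive multiple of $T$, or has $J\ne\emptyset$ and is at least $(5d-m-2)L$. So $y\ge3dL$ when $\tau$ is small. By Lemma \ref{lem:ND} with $\varrho=e^{2L}$, the lattice \eqref{eq:duallattice} has $\lambda_1>e^{3L/2}$ on a relatively open set $G$ with $\mu(G)\ge\mu(S)/2$. On $G$ the lattice of forms is $e^{-L}$-dense, and Lemma \ref{lem:root} gives the result.

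\noindent{\bf Case 2:} $n=1$. We use Lemma \ref{lem:root} twice. First delete coordinate $i_0$, and let $S'$ and $\mu'$ be the resulting box and measure. Put
\[
Y=e^{-(1-a_{i_0})T},\qquad X_i=e^{a_iT-2L}\quad(i\ne i_0),\qquad X_1\rho=Ye^{5dL}.
\]
The box $S'$ has fixed radii, and the numbers $y$ for this smaller system are again at least $3dL$. We argue as in Case 1. For at least half of the points of $\frac12S'$, we obtain a form $\ell'$ not involving $\theta_{i_0}$, with coefficients $q'_i\in[X_i,2X_i]$. We also obtain a point, moved by at most $\rho$ in the leading coordinates, at which $|\ell'|\le Ye^{-6L}$.

By changing one digit, we can move the first coordinate of that point by an amount $\asymp Ye^{-5L}/X_1$. At the new point,
\begin{equation}\label{eq:size}
|\ell'|\asymp Ye^{-5L}.
\end{equation}
This persists on the box about it with radii $Ye^{-a_iT-4L}$. Let $G'\subset S'$ be the union of these boxes. They are translates of one another, and their dilates by $e^{O(L)}$ cover half of $\frac12S'$ in measure. Passing to a maximal disjoint subfamily and using regularity gives $\mu'(G')\ge e^{-O(L)}\mu'(S')$.

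Let $G$ consist of those $\theta\in S\cap\K$ which project into $G'$ and satisfy $|\theta_{i_0}-r|>ce^{-T-2L}$. For a small constant $c>0$, regularity gives $\mu(G)\ge e^{-O(L)}\mu(S)$.

Let $\theta\in G$. Then $|\ell_0(\theta)|\asymp e^{-T-2L}$. Let $j$ be an integer nearest to $-\ell'(\theta)/\ell_0(\theta)$, and put $\ell''=\ell'+j\ell_0$. We have $|\ell''(\theta)|\le|\ell_0(\theta)|$, and $|j|\asymp e^{a_{i_0}T-3L}$ by \eqref{eq:size}. Now take
\[
\Gamma=\Z\ell''+\Z\ell_0,\qquad I=\{1\},\qquad X_1=e^{a_1T-L},\qquad\rho=e^{-(1+a_1)T}.
\]
The map \eqref{eq:embed} sends the two generators to independent vectors of norm $O(e^{-L})$. In case (ii), the ratio $q_2/q_1$ on $\Gamma$ is $q_2'/q_1'\in[\frac12,2]$. So Lemma \ref{lem:root} gives $\theta^1$ and $\ell_1=k\ell''+k'\ell_0$, with $k\asymp e^L$ and $|\ell_1(\theta^1)|\le e^{-T-ML}$. Since $|\ell_1(\theta)|\ll X_1\rho=e^{-T-L}$, we also have $k'\ll e^L$. Therefore $q_i\asymp e^{a_iT-L}$ for $i\ne i_0$, and $|q_{i_0}|=q_0|kj+k'|\asymp e^{a_{i_0}T-2L}$.
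\end{proof}

\subsection{The Later Forms}
In this subsection we are in case (i). The form $\ell_1$ is short only for a limited time, and we replace it repeatedly while changing only the first row.

Apply Lemma \ref{lem:slab} with $(\xi,\eta)=(aT,bT)$, which gives $y\ge-2L$. By Lemma \ref{lem:ND} with $\varrho=e^{-3L}$, the set
\[
G_1=\{z\in G:\lambda_1(g_Tu(z)\Z^d)\ge e^{-C_2L}\},\qquad C_2=4+2C_1/\sigma,
\]
has measure at least $\mu(G)/2$.

Let $\gamma_0$ be the minimum of $a_m$ and the numbers
\[
1-a_m+\sum_{j\in J}(a_1-b_j)=b_{J^c}+a_1\#J-a_m,\qquad\emptyset\ne J\subset[n].
\]
It is positive because $n\ge2$ or $a_1>a_m$. Put $\gamma=\gamma_0/(5d)$. Let $\Lambda\ge\max\{C_2,8/a_m\}$ be large in terms of $a,b,\sigma$, and choose $M$ with
\begin{equation}\label{eq:M}
M\ge5d+6,\qquad M\ge C_1+2\Lambda^2,\qquad M\gamma\ge2\Lambda+2 .
\end{equation}
These choices do not depend on $\tau$. Put $L_k=\Lambda^kL$, $T_1=T$, and $T_k=T+L_k$ for $k\ge2$. Let $k_*$ be the least $k\ge1$ with $L_k\ge T$. It does not depend on $T$.

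Call a pair $(\ell,\theta^*)$ \emph{$k$-adapted} to $\theta\in G_1$ if $\theta^*\in\K$ differs from $\theta$ only in the first row, and
\begin{equation}\label{eq:adapted}
\begin{gathered}
|\theta^*_{1j}-\theta_{1j}|\le ke^{-(a_1+b_j)T+C_1L},\\
e^{a_iT-3L}\le|q_i|\le e^{a_iT_k-L/2},\qquad|\ell(\theta^*)_j|\le e^{-b_jT-2L_{k+1}}.
\end{gathered}
\end{equation}
By \eqref{eq:M}, the pair $(\ell_1,\theta^1)$ is $1$-adapted. At step $k$ we use $I=[m]$ and
\begin{equation}\label{eq:parameters}
X_i=e^{a_iT_{k+1}-L},\qquad\rho_j=\rho_j^{(k)}=e^{-(a_1+b_j)T-b_jL_{k+1}-2L_k}.
\end{equation}

\begin{lem}\label{lem:later}
There is $G_2\subset G_1$, with $\mu(G_2)\ge\mu(G_1)/2$, such that the following holds. If $\theta\in G_2$, $k\le k_*$ and $(\ell,\theta^*)$ is $k$-adapted to $\theta$, then the lattice of all forms, embedded by \eqref{eq:embed} at $\theta^*$ with the parameters \eqref{eq:parameters}, is $e^{-\gamma L_{k+1}}$-dense.
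\end{lem}

\begin{proof}
Cover $G_1$ by boxes $B_T(z)$ with $z\in G_1$ whose quarters are disjoint. They lie in $2S$, so their total measure is $O(\mu(S))$. Fix one box and one $k$, and write $x=g_Tu(z)\Z^d$ and $L'=L_{k+1}$.

Suppose that $\theta\in B_T(z)$ has a $k$-adapted pair $(\ell,\theta^*)$ for which the conclusion fails. Let $\phi$ be the blow-up coordinate of $\theta^*$, so that $\|\phi\|\le e^{L_k}$. Let $\phi'$ consist of its last $m-1$ rows. These are also the last $m-1$ rows of the blow-up coordinate of $\theta$. Put $\tilde q_i=e^{-a_iT}q_i$ and $\tilde p_j=e^{b_jT}\ell(z)_j$. Then $(\tilde q,-\tilde p)\in x^*$, and
\[
e^{-L_k}\le|\tilde q_i|\le e^{L_k},\qquad\|\tilde q\phi+\tilde p\|\le e^{-2L'},\qquad\|\tilde p\|\le e^{3L_k}.
\]
Since $\lambda_1(x)\ge e^{-L_k}$, we have $\lambda_1(x^*)\ge e^{-O(L_k)}$. Hence there are only $e^{O(L_k)}$ possibilities for $\ell$.

By transference, the lattice \eqref{eq:duallattice} at $\theta^*$ has a non-zero vector of norm $O(e^{\gamma L'})$. Using \eqref{eq:conj}, and taking $\Lambda$ large, we get $0\ne(P,Q)\in x$ such that $Y=P+\phi Q$ satisfies
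\[
|Y_i|\le e^{(2\gamma-a_i)L'},\qquad|Q_j|\le e^{(2\gamma-a_1+b_j)L'} .
\]
The integer $\tilde qP-\tilde pQ=\tilde qY-(\tilde q\phi+\tilde p)Q$ has modulus less than $1$, so it vanishes. It follows that $Y_1':=\sum_{i\ge2}\tilde q_iY_i$ satisfies $|Y_1'|\le e^{(3\gamma-a_1)L'}$.

Let $y\subset\R^{m-1}\times\R^n$ be obtained from $x\cap\{\tilde qP=\tilde pQ\}$ by deleting the coordinate $P_1$. It is a lattice with $\lambda_1(y)\ge e^{-O(L_k)}$. Define an invertible linear map by
\[
h(Y_2,\dots,Y_m,Q)=\big(e^{a_1L'}Y_1',\ e^{a_2L'}Y_2,\dots,e^{a_{m-1}L'}Y_{m-1},\ (e^{(a_1-b_j)L'}Q_j)_j\big).
\]
We have shown that
\begin{equation}\label{eq:bad}
\lambda_1(hu(\phi')y)\le e^{3\gamma L'}.
\end{equation}
Both $h$ and $y$ depend only on $z$, $k$ and $\ell$.

Let $V\subset y$ have rank $l\ge1$. By Minkowski's theorem, $\|v_V\|\ge e^{-O(L_k)}$. Put $l'=\min\{l,m-1\}$, and consider the component of $u(\phi')v_V$ in $\bigwedge^{l'}\R^{m-1}\otimes\bigwedge^{l-l'}\R^n$. By \eqref{eq:plucker}, every coordinate of $v_V$ occurs as a coefficient of this component. So its supremum over the unit cube is $\gg\|v_V\|$.

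The map $h$ is block diagonal. The substitution $(Y_2,\dots,Y_m)\mapsto(Y_1',Y_2,\dots,Y_{m-1})$ and its inverse have norm at most $e^{O(L_k)}$. By the definition of $\gamma_0$, the map $h$ therefore expands our component by at least $e^{\gamma_0L'-O(L_k)}$. For large $\Lambda$, the hypothesis of Lemma \ref{lem:ND} holds with $\varrho=e^{4\gamma L'}$. Hence \eqref{eq:bad} holds on a part of $B_T(z)$ of relative measure $\ll e^{-\sigma\gamma L'/2}$.

Summing over $\ell$, $k$ and the boxes, we find that the exceptional set has measure
\[
\ll\mu(S)\sum_{k\le k_*}e^{O(L_k)-\sigma\gamma\Lambda L_k/2}\ll e^{-\Lambda L}\mu(S)
\]
if $\Lambda$ is large. Since $\Lambda>C_1$, this is less than $\mu(G_1)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:excursion}]
Put $\varrho_T=e^{-(a_1+b_n)T+(C_1+1)L}$. We show that the $\varrho_T$-neighbourhood of $\mathcal E$ has measure at least $\mu(G)/4$.

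In case (ii), let $\theta\in G\cap\Rat$. Then $\theta^1\in\Rat\cap2S$. At $\theta^1$, the form $\ell_0$ is $\e$-short on $[t_0,T]$, and $\ell_1$ is $\e$-short on $[T,\infty)$. So $\theta^1\in\mathcal E$. This suffices, because $G\cap\Rat$ is dense in $G$.

In case (i), let $\theta\in G_2$, and suppose that $(\ell_k,\theta^k)$ is $k$-adapted, with $k\le k_*$. By Lemma \ref{lem:later}, we may apply Lemma \ref{lem:root} with the parameters \eqref{eq:parameters} and $\delta=2e^{-\gamma L_{k+1}}$. We obtain $(\ell_{k+1},\theta^{k+1})$ with
\[
|\ell_{k+1}(\theta^{k+1})_j|\le2^Me^{-b_jT+(1-M\gamma)L_{k+1}}\le e^{-b_jT-2L_{k+2}} .
\]
This pair is $(k+1)$-adapted.

We modify the last step, $k=k_*$. Write $T'=T_{k_*+1}$. Before applying Lemma \ref{lem:root}, replace row $i_0$ by a rational point of $K_0^n$ within distance $e^{-3T'}$, with common denominator $O(e^{3T'})$. Such a point is obtained by making the digits eventually constant. Since $\rho_j\ge e^{-2T'}$, this changes the lattice by a linear map tending to the identity. The lattice thus remains $\delta$-dense. Lemma \ref{lem:root} gives $\ell_{k_*+1}$ and a point $\hat\theta\in\Rat\cap2S$ which satisfy the second line of \eqref{eq:adapted}. Moreover $\|\hat\theta-\theta\|<\varrho_T$.

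Let $k\le k_*$. After $\theta^k$ is chosen, the entry $(1,j)$ moves by at most $2\rho_j^{(k)}$ in total. Hence
\[
|\ell_k(\hat\theta)_j|\le e^{-b_jT-2L_{k+1}}+2e^{a_1T+L_k}\rho_j^{(k)}+e^{T_k-3T'}\ll e^{-b_jT_{k+1}-L}.
\]
So at $\hat\theta$ the form $\ell_k$ is $\e$-short on $[T_k,T_{k+1}]$, for every $1\le k\le k_*+1$. The form $\ell_0$ covers $[t_0,T_1]$. The form which vanishes on the new rational row is $\e$-short for all $t\ge4T'/a_m$, and
\[
T_{k_*+2}\ge\Lambda L_{k_*+1}\ge\Lambda T'/2\ge4T'/a_m .
\]
These intervals cover $[t_0,\infty)$, so $\hat\theta\in\mathcal E$.

In both cases, \eqref{eq:slab} and regularity show that $\gg\varrho_T^{-s}e^{-s_0T-O(L)}$ cubes of side $\varrho_T$ are needed to cover $\mathcal E$. Let $T\to\infty$, and then $\tau\to0$.
\end{proof}

\section{Final Proofs}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Fix $0<q<p$ and $0<\kappa<\sigma|A|$, and take $t,\delta$ from Proposition \ref{prop:measure}. If $\lambda_1(g_{t'}u(\theta)x)<\delta e^{-t}$ for some $t'\in[kt,(k+1)t]$, then $\lambda_1(g_{kt}u(\theta)x)<\delta$. Hence
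\[
\Div_A(x,p)\cap\K\subset\bigcup_{N_0}\bigcap_{N\ge N_0}E_N .
\]
Apply Lemma \ref{lem:cover} with $c=q\kappa$ to each non-empty intersection. Then let $q\to p$ and $\kappa\to\sigma|A|$, and take the supremum over $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $A=a$, Dani's correspondence \cite{Dani} (see \cite{AG} for the weighted form) says that $\theta\in\Sing(a,b)$ exactly when $\lambda_1(g_tu(\theta)\Z^d)\to0$. So \eqref{eq:main1} follows from Theorem \ref{thm:dyn}.

Let $\theta\in\Sing(a,b,\omega)$, and suppose first that $A_i<(1+\omega)a_i$ for all $i$. Choose $\omega'<\omega$ and $c<1$ with $c(1+\omega')a_i>A_i$ for all $i$. The definition, applied with $T=e^{ct}$, shows that $\lambda_1(g_tu(\theta)\Z^d)\to0$. Thus $\theta\in\Div_A(\Z^d,1)$, and \eqref{eq:main2} follows. For general $A$, apply this to $c'A$ with $c'<1$, and let $c'\to1$ for each fixed $R$.
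\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $F_1,F_2,\dots$ be compact sets of upper box dimension less than $s-s_0/(a_1+b_n)$. We must find a point of $\Sing(a,b)\cap\K$ outside all of them. We construct points $\theta_k\in\Rat$, times $t_k\to\infty$, and nested compact neighbourhoods $W_k$ of $\theta_k$, such that
\[
W_k\cap F_k=\emptyset,\qquad\lambda^*(\theta_k,t)\le1/k\quad(t\ge t_k).
\]
Proposition \ref{prop:excursion}, applied to any point of $\Rat$, provides these for $k=1$.

Given the $k$-th stage, apply the proposition to $\theta_k$ with $\e=1/(k+1)$. Let $t_{k+1}\ge t_k+1$ be at least the resulting $t_0$. By continuity, $\theta_k$ has an open neighbourhood $W\subset W_k$ on which $\lambda^*(\cdot,t)\le2/k$ for all $t\in[t_k,t_{k+1}]$. The set $\mathcal E$ for this $W$ is too large to lie in $F_{k+1}$. Choose $\theta_{k+1}\in\mathcal E\setminus F_{k+1}$, and a compact neighbourhood $W_{k+1}\subset W\setminus F_{k+1}$ of it.

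By compactness there is $\theta\in\K\cap\bigcap_kW_k$. It lies in no $F_k$, and $\lambda^*(\theta,t)\to0$. By transference and Dani's correspondence, $\theta\in\Sing(a,b)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:exact} and \ref{cor:omega}]
Corollary \ref{cor:exact} follows from Theorems \ref{thm:upper} and \ref{thm:lower}. In part (1), take $i_0=m$ and note that $\sigma\ge1/2$. In part (2), take for $K_0$ a factor $K_i$ of least dimension.

For Corollary \ref{cor:omega}, take $A_i=(1+\omega)a_m$ for all $i$. By \eqref{eq:Delta}, $\liminf_{\omega\to\infty}\Delta(A,1)\ge m\dim K$. Conversely, every matrix with a rational column lies in $\Sing(a,b,\omega)$ for all $\omega$. This proves the first formula.

Now let $n=1$ and $1+\omega=1/(1-a_1)$. Taking $A=(1+\omega)a$ gives $\Delta(A,1)\ge\dim K$. Conversely, suppose that $\theta_1$ is rational. Apply Minkowski's theorem to the other coordinates, with the weights $a_i/(1-a_1)$, and multiply by the denominator of $\theta_1$. This shows that $\theta\in\Sing(a,1,\omega)$.
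\end{proof}

Finally, we prove the statement used in Remark \ref{rem:limits}.

\begin{prop}\label{prop:translate}
Let $\K$ be a regular product. For Lebesgue almost every $y\in\Mat(\R)$, the set $\Sing(a,b)\cap(\K+y)$ is empty or has packing dimension at most $s-1/(a_1+b_1)$.
\end{prop}
\begin{proof}
Restrict $y$ to a bounded set, and choose a cube containing all the sets $\K+y$. The cube is a regular product with $\sigma=1$. Apply Proposition \ref{prop:measure} to it, with $A=a$, $x=\Z^d$, $q=1$ and $\kappa<1$. Let $U_N$ be the part of the resulting union of boxes which lies in the cube. By Fubini's theorem,
\[
\int\mu(U_N-y)\,dy\le\operatorname{Leb}(U_N)\ll e^{-\kappa Nt}.
\]
Let $0<\kappa'<\kappa$. By the Borel--Cantelli lemma, almost every $y$ satisfies $\mu(U_N-y)\le e^{-\kappa'Nt}$ for all large $N$. The same argument applies for any $q<1$, with $q\kappa$ in place of $\kappa$. For $q<1$, every singular matrix in the cube belongs to $E_N$ for all large $N$. Now apply Lemma \ref{lem:cover} to the sets $(\K+y)\cap\bigcap_{N\ge N_0}E_N$, with $R=a_1+b_1$, and let $q$ and the exponents tend to $1$ along a sequence.
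\end{proof}

\end{document}
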